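# Exact non-equilibrium critical scaling and its breakdown in long-range spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical quenches of the infinite-range Lipkin-Meshkov-Glick (LMG) model display universal exponents, some of which have no equilibrium counterpart. We ask whether they survive for Ising couplings that decay as $1/r^p$, where the total spin is not conserved. We prove that, on the critical time scale, all moments of the magnetization converge to those of a classical oscillator with a random initial velocity. This establishes the LMG exponents for $p\le 3/4$ in a quench from the polarized state, and for $p\le2/3$ in a quench between two critical points. Both thresholds are sharp. Beyond them the exponents vary continuously, and we determine them for $p<5/6$ and $p<4/5$, respectively. We also obtain the exponents for any number of successive critical quenches. For the polarized state we find the scaling function explicitly, and it shows that the stationary fluctuations are not thermal although their exponents are.

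---

A system that is suddenly brought to a critical point develops fluctuations whose amplitude and time scale diverge with its size. For the infinite-range LMG model, Titum and Maghrebi found that the exponents depend on the initial state [1]. A disordered state leads to thermal exponents, while a quench between two distinct critical points leads to new ones. De *et al.* observed such scaling with trapped ions, and predicted an infinite hierarchy of exponents for repeated quenches [2].

These predictions rest on numerics and on power counting for a single collective mode. Once the couplings decay with distance, a quench also excites spin waves of every wavelength. The extension to $1/r^p$ couplings with $p<1$ was posed in Ref. [1], and Ref. [2] argued from spin-wave theory that the LMG scaling persists. Does the collective mode really decouple from the spin waves over the diverging critical time?

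In this work, we answer this question for the full spin dynamics. The spin waves act on the collective mode through a single restoring force, which we compute exactly. This force is negligible below a threshold in $p$ and changes the exponents above it.

Several earlier results are close to ours. Classical motion with random initial data is the familiar truncated Wigner picture of collective spins [3,4]. Lerose *et al.* studied perturbatively how spin waves act back on the collective mode and shift its critical point [5]. Ref. [6] observes that spin waves dominate the depletion of the critical ground state for $p>2/3$. Mori proved that local permutation operators are nearly conserved for $p<1$ [7]. None of these works controls the critical fluctuations on their diverging time scale. To our knowledge, the thresholds for the quench exponents and the exponents beyond them are new.

*Model.*—We consider $N$ spins on a ring,

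$$H=-\frac12\sum_{i\ne j}J_{ij}\sigma^x_i\sigma^x_j-\sum_i\sigma^z_i,\qquad J_{ij}\propto r_{ij}^{-p},\qquad \sum_jJ_{ij}=1, \tag{1}$$

where $r_{ij}$ is the distance along the ring and $0\le p<1$. The field is set to its critical value in the thermodynamic limit. For $p=0$ this is the critical LMG model, with coupling $1/(N-1)$. We write $H_y$ for the same Hamiltonian with $\sigma^x$ replaced by $\sigma^y$.

Let $X=2S_x=\sum_i\sigma_i^x$ and $Y=2S_y=\sum_i\sigma^y_i$. The number of flipped spins is $\mathcal N=\sum_in_i$, with $n_i=(1-\sigma_i^z)/2$. The range of the interaction enters through

$$\kappa=\sum_jJ_{ij}^2\asymp\begin{cases}N^{-1},&p<1/2,\\ N^{-1}\log N,&p=1/2,\\ N^{2p-2},&p>1/2,\end{cases}\qquad D=N\kappa . \tag{2}$$

Here $\asymp$ denotes equality up to bounded factors.

*Quench dynamics.*—We study three protocols, the first two named as in Ref. [1].

- **Type I:** the polarized state $|\!\uparrow\rangle$ evolves under $H$.
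- **Type III:** the ground state of $H_y$ evolves under $H$.
- **Repeated quenches:** $|\!\uparrow\rangle$ evolves under $H,H_y,H,\dots$ in turn. Each stage lasts a fixed multiple of its own critical time.

The exponents are defined by $\langle S_x^2(t)\rangle/N\sim N^\alpha f(t/N^\zeta)$, with $S_y$ in place of $S_x$ during evolution under $H_y$.

The initial state enters through a scale $\Theta\ge1$ for $Y^2/N$, which plays the role of the effective temperature of Ref. [1]. Define

$$\mu=\max\{\kappa,\sqrt{\Theta/N}\},\quad t_*=\mu^{-1/2},\quad Y_*=\sqrt{N\Theta},\quad X_*=Y_*t_*,\quad n_*=N\mu. \tag{3}$$

We also set $v=Y/Y_*$, $w=\kappa/\mu$ and $u=\Theta/(N\mu^2)$, so that $\max\{u,w\}=1$. We write $\mathcal N\prec m$ if, for every $\eta>0$, the probability that $\mathcal N>N^\eta m$ decays faster than any power of $N$.

**Theorem 1.** *Let the initial state $\psi$ satisfy one of the following conditions, where $c,C>0$ are constants.*

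*(A) $\Theta\le N^{1-c}$, $\kappa\le N^{-c}\sqrt{\Theta/N}$, $\mathcal N\prec D+\Theta$, and $\limsup_N\langle v^{2q}\rangle_\psi\le(Cq)^q$ for all $q\ge1$.*

*(B) $\psi=|\!\uparrow\rangle$, $\Theta=1$, and $3/4\le p<5/6$.*

*Let $\xi(\tau;v)$ solve*

$$\xi''=-3w\,\xi-2u\,\xi^3,\qquad \xi(0)=0,\qquad \xi'(0)=2v. \tag{4}$$

*Then, for every integer $q\ge1$ and uniformly for $\tau$ in bounded intervals,*

$$\big\langle (X/X_*)^q\big\rangle_{t=\tau t_*}-\big\langle \xi(\tau;v)^q\big\rangle_\psi\longrightarrow0\qquad(N\to\infty). \tag{5}$$

*Moreover, $\mathcal N\prec n_*$ throughout this evolution.*

The Type-III quench also requires the fluctuations of the critical ground state. Their scaling is known for the LMG model [8].

**Theorem 2.** *For every $0\le p<1$, the ground state of $H_y$ has*

$$\Theta:=\langle Y^2\rangle/N\asymp N^{\min\{1/3,\,1-p\}}. \tag{6}$$

*It also satisfies $\Theta\ge1$, $\langle v^{2q}\rangle\le(2q-1)!!$ and $\mathcal N\prec D+\Theta$.*

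Both theorems are proved in the Supplemental Material (SM).

*Scaling functions.*—In case (A), $u=1$ and $w\to0$. Equation (4) is then solved by the lemniscate sine, defined by $\mathrm{sl}''=-2\,\mathrm{sl}^3$, $\mathrm{sl}(0)=0$ and $\mathrm{sl}'(0)=1$. We obtain

$$\frac{\langle S_x^2(t)\rangle}{N}=\frac{\sqrt{N\Theta}}{2}\Big[\Big\langle |v|\,\mathrm{sl}^2\big(\sqrt{2|v|}\,\tau\big)\Big\rangle_\psi+o(1)\Big],\qquad \tau=t\,(\Theta/N)^{1/4}. \tag{7}$$

For Type I with $p<3/4$, condition (A) holds with $\Theta=1$, and $v$ tends to a standard Gaussian. Hence $(\alpha,\zeta)=(1/2,1/4)$, and the scaling function is independent of $p$:

$$f(\tau)=\frac1{\sqrt{2\pi}}\int_0^\infty dv\;v\,e^{-v^2/2}\,\mathrm{sl}^2\big(\sqrt{2v}\,\tau\big). \tag{8}$$

The period averages of $\mathrm{sl}^2$ and $\mathrm{sl}^4$ are $c_2=4\Gamma(3/4)^2/\Gamma(1/4)^2$ and $1/3$. The Riemann–Lebesgue lemma then gives, as $\tau\to\infty$,

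$$f(\tau)\to\frac{c_2}{\sqrt{2\pi}}\approx0.182,\qquad \frac{\langle S_x^4\rangle}{\langle S_x^2\rangle^2}\to\frac{\pi}{6c_2^2}\approx2.51 . \tag{9}$$

The thermal critical distribution, proportional to $e^{-x^4}$, has the ratio $1/c_2\approx2.19$. The Type-I stationary state therefore has thermal exponents but a non-thermal distribution.

At $p=3/4$, both terms in Eq. (4) survive. The exponents are unchanged, but the scaling function is different. For $3/4<p<5/6$, we have $w=1$ and $u\to0$, so

$$\frac{\langle S_x^2(t)\rangle}{N}=\frac{\sin^2(\sqrt{3\kappa}\,t)+o(1)}{3\kappa}. \tag{10}$$

The fluctuations now revive periodically, and $(\alpha,\zeta)=(2-2p,\,1-p)$.

For Type III, Theorem 2 shows that condition (A) holds for $p<4/5$. The average in Eq. (7) is at most 1. It is also at least a constant times $\tau^2$ for small $\tau$, because $\langle v^2\rangle=1$ and $\langle v^4\rangle\le3$. Writing $\Theta\asymp N^{\alpha_0}$, we conclude that $\alpha=(1+\alpha_0)/2$ and $\zeta=(1-\alpha_0)/4$.

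For repeated quenches, a rotation about $z$ maps $H_y$ to $H$ and exchanges $X$ and $Y$ up to a sign. The final state of one stage satisfies (A) for the next, with $\Theta'=X_*^2/N$:

- We have $n_*\le D+\Theta'$, which gives the required bound on $\mathcal N$.
- Energy conservation in Eq. (4) gives $\xi^2\le C(1+v^2)$, which gives the moment bound.
- The condition on $\kappa$ is inherited after a stage of type (A). After a stage of type (B), it is equivalent to $p<5/6$.

Provided each switch occurs when the limiting $\langle\xi^2\rangle$ is nonzero, the $j$th quench has $\alpha_j=(1+\alpha_{j-1})/2$ and $\zeta_j=(1-\alpha_{j-1})/4$ for $j\ge2$. Table I collects the results.

| Quench | Range | $\alpha$ | $\zeta$ |
|---|---|---|---|
| Type I | $0\le p\le 3/4$ | $1/2$ | $1/4$ |
| | $3/4<p<5/6$ | $2-2p$ | $1-p$ |
| Type III | $0\le p\le2/3$ | $2/3$ | $1/6$ |
| | $2/3<p<4/5$ | $1-p/2$ | $p/4$ |
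| $j$th quench, $j\ge2$ | $0\le p\le3/4$ | $1-2^{-j}$ | $2^{-j-1}$ |
| | $3/4<p<5/6$ | $1-(2p-1)2^{1-j}$ | $(2p-1)2^{-j}$ |

**Table I.** Critical exponents. The first row for each protocol proves the LMG predictions of Refs. [1,2] and extends them to $p>0$. The second row lies outside the LMG universality class.

*Scaling analysis.*—We briefly explain the origin of the thresholds. In the original variables, Eq. (4) reads

$$\ddot X=-3\kappa X-2X^3/N^2. \tag{11}$$

The cubic force is that of the LMG model. The linear force comes from spin waves, whose density is of order $\kappa$, and is equivalent to raising the field by $3\kappa/4$. The critical window has width $\sqrt{\Theta/N}$. For $\Theta=1$, the shift exceeds this width when $p>3/4$. The critical ground state has a narrower window, of width $N^{-2/3}$, and is affected already for $p>2/3$.

The difficulty in proving Eq. (11) is that energy conservation controls only the total number of spin waves. The resulting bound on their force is too weak over a time $t_*$. The leading troublesome terms, however, change $\mathcal N$ by an odd number and cannot be resonant. We remove them to any fixed order by redefining $X$ and $Y$. We then show that the energy of the redefined oscillator stays bounded with overwhelming probability.

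*Conclusion and outlook.*—We have proved that LMG quench criticality extends to a finite range of power-law couplings, and have shown that it fails before $p$ reaches 1. The new exponents refer to the critical field of the thermodynamic limit. Equation (11) suggests that a size-dependent retuning of the field would restore the LMG values, but we have not proved this.

Our estimates do not reach $p\ge5/6$, which includes the value $p\approx0.89$ used in Ref. [2]. They also take $N\to\infty$ before $\tau\to\infty$. We have not treated the Type-II quench of Ref. [1], and for Type III we bound the distribution of $v$ in Eq. (7) without identifying it. Extending Eq. (10) to all $3/4<p<1$ is the most immediate open problem.

# Supplemental Material

In Sec. S.I, we set up the operator estimates. In Sec. S.II, we show how to remove the fast terms. In Sec. S.III, we derive the effective equations of motion. Theorem 1 is proved in Sec. S.IV and Theorem 2 in Sec. S.V.

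We write $a_i=(\sigma^x_i+i\sigma^y_i)/2$, so that $n_i=a_i^\dagger a_i$. We also write $L=i[H,\cdot\,]$ and $W=H+N$. Constants in $\lesssim$ do not depend on $N$. A quantity is *negligible* if it decays faster than any power of $N$.

## S.I. OPERATOR ESTIMATES

### A. The size of an operator in a state

An operator is *few-body* if it is a sum of terms that each act on a bounded number of spins, with summed norms at most a power of $N$. Its *local norm* $|A|$ is the largest sum of norms of the terms acting on one site.

Let $A$ be Hermitian and few-body, and let $O$ be a single term. Counting nested commutators gives $\|\mathrm{ad}_A^jO\|\le(C|A|)^jj!\,\|O\|$. Thus $\|e^{sA}Oe^{-sA}\|\le2\|O\|$ for $|s|\le1/(2C|A|)$. As in Ref. [9], every few-body $O$ therefore obeys

$$\|\mathbb 1(A\ge b)\,O\,\mathbb 1(A\le b')\|\le N^{C}e^{-(b-b')/(C|A|)},\qquad b>b'. \tag{S1}$$

Fix a set $\mathcal S$ of unit vectors. Adapting the notation of Ref. [10], we write $A\prec m$ if, for every $\eta>0$ and every few-body $O$,

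$$\|AO\phi\|\le N^\eta m\|O\phi\|+\text{negligible},$$

uniformly in $\phi\in\mathcal S$ and in any mode index. We write $A\ll m$ if $A\prec N^{-c}m$ for some $c>0$. We use three rules.

**(R1)** Bounds add and multiply. This follows from the definition.

**(R2)** If $A$ is Hermitian and $|A|\lesssim m$, then $A\prec m$ exactly when, for each $\eta>0$, the spectral weight outside $[-N^\eta m,N^\eta m]$ is negligible on $\mathcal S$. One direction is Chebyshev's inequality for high powers of $A$, and the other follows from Eq. (S1). In particular, the notation agrees with that of the main text.

**(R3)** Suppose $0\le P\prec m$, $0\le Q\prec m'$, and $|\langle\phi,A\phi'\rangle|\lesssim\|P^{1/2}\phi\|\|Q^{1/2}\phi'\|$ for all vectors. Then $A\prec\sqrt{mm'}$, as one sees by taking $\phi=A\phi'$. In particular, $0\le A\le P$ implies $A\prec m$. Similarly, $A^\dagger A\prec m^2$ implies $A\prec m$ and $A^\dagger\prec m$.

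Expand a few-body $A$ in products of $a,a^\dagger,n$ on distinct sites. A nonconstant product has matrix element at most $\|a_i\phi\|\|\phi'\|$ or $\|\phi\|\|a_i\phi'\|$ for one of its sites $i$. Summing and using Cauchy–Schwarz and (R3), we find

$$\mathcal N\prec m\quad\Longrightarrow\quad A-\langle\uparrow\!|A|\!\uparrow\rangle\prec|A|\sqrt{Nm}. \tag{S2}$$

### B. Energy bounds

Let $f_k$ be the real Fourier modes, with $f_0=1$, $|f_k|\le\sqrt2$ and $\sum_if_k(i)^2=N$. Let $\lambda_k$ be the corresponding eigenvalues of $J$. Set $X_k=\sum_if_k(i)\sigma_i^x$ and $Y_k=\sum_if_k(i)\sigma_i^y$.

We have $\lambda_0=1$, $\operatorname{tr}J=0$ and $\operatorname{tr}J^2=D\ge1$. There is a constant $0<g<1$ with $J_{ij}\ge g/N$ for $i\ne j$. Subtracting $g/N$ from these entries leaves a nonnegative matrix, whose row sums show that $-1\le\lambda_k\le1-g$ for $k\ne0$.

**Lemma 1.** *With $\hat W=W+D$ and $k\neq0$,*

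$$W\ge-D/2,\qquad X_k^2\lesssim N\hat W,\qquad \mathcal N\lesssim \hat W+X^2/N,\qquad X^2/N\le4\mathcal N+2. \tag{S3}$$

*Proof.* For a boson $b$ and $\lambda\le1$,
$$4b^\dagger b-\lambda(b+b^\dagger)^2\ge2\sqrt{1-\lambda}-2\ge-\lambda-\lambda^2.$$
Sum this over the eigenmodes of a real symmetric matrix $\mathsf A\le1$, and compress to states with at most one boson per site. The result is

$$\sum_{ij}\mathsf A_{ij}\sigma_i^x\sigma_j^x+2\sum_i\mathsf A_{ii}n_i\le4\mathcal N+\operatorname{tr}\mathsf A+\operatorname{tr}\mathsf A^2 .$$

Let $\mathsf P_k=f_kf_k^{T}/N$ and recall that $2W=4\mathcal N-\sum_{ij} J_{ij}\sigma^x_i\sigma^x_j$. The four bounds follow from the choices $\mathsf A=J$, $J+g\mathsf P_k$, $(J-g\mathsf P_0)/(1-g)$ and $\mathsf P_0$. ∎

## S.II. ELIMINATION OF FAST TERMS

### A. Splitting the interaction

Let $R=\lceil N^\delta\rceil$, where $\delta>0$ is small and fixed. Set $\theta_k=\max\{1-|k|/R,0\}$ if $|\lambda_k|\ge R^{-2}$, and $\theta_k=0$ otherwise. The $O(R)$ modes with $\theta_k>0$ are called *retained*.

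Define $\bar J=\sum_k\theta_k\lambda_k\mathsf P_k$, and let $s_{ij}$ be the off-diagonal part of $J-\bar J$. Then

$$\sum_j|s_{ij}|\lesssim\varepsilon:=R^{-(1-p)/2},\qquad \sum_js_{ij}^2\le\kappa,\qquad\sum_{ij}s_{ij}^2=D+O(R). \tag{S4}$$

The last two statements follow from Parseval's identity. For the first, note that shifting a row of $J$ by $r$ sites changes it by $O((r/N)^{1-p})$ in $\ell^1$ norm, because $J$ decreases with distance. The weights $1-|k|/R$ average over shifts with the Fejér kernel, which is $O(\min\{R/N,\,N/(Rr^2)\})$. This changes a row by $O(R^{p-1}\log R)$. Dropping the modes with $|\lambda_k|<R^{-2}$ costs a further $O(R^{-1})$.

Accordingly, $L=L_0+L_s+\bar L$, where $L_0=2i[\mathcal N,\cdot\,]$, $L_s=-\frac i2[\sum s_{ij}\sigma_i^x\sigma^x_j,\cdot\,]$, and

$$\bar LA=-\frac1{2N}\sum_k\theta_k\lambda_k\big\{X_k,\,i[X_k,A]\big\}. \tag{S5}$$

### B. Diagrams

A *diagram* is an operator specified by a fixed connected multigraph with $\ell\ge1$ edges and no self-loops. Each edge carries a factor $s_{ij}$. Each vertex carries one of $1,a,a^\dagger,n$, possibly times a bounded function of its site. The vertices are summed over distinct sites.

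A diagram is *odd* if it has an odd number of factors $a$ and $a^\dagger$ in total. It is *regular* if no leaf (vertex of degree one) carries the identity.

**Lemma 2.** *A diagram $A$ has $|A|\lesssim\varepsilon^\ell$. If $\mathcal N\prec m$, the following bounds hold.*

*(i) If the graph has a cycle, including a double edge, then $\|A\|\lesssim\varepsilon^{\ell-2}D$.*

*(ii) If it is a tree containing $n$, or both $a$ and $a^\dagger$, then $A\prec\varepsilon^\ell m$.*

*(iii) If it is a tree whose only nontrivial factors are $a^\dagger$, with at least two of them and at least one on a leaf, then*
$$|\langle\phi,A\phi'\rangle|\lesssim\varepsilon^{\ell-1}\|\mathcal N^{1/2}\phi\|\,\|(\mathcal N+D)^{1/2}\phi'\|.$$
*Hence $A$ and $A^\dagger$ are $\prec\varepsilon^{\ell-1}\sqrt{m(m+D)}$.*

*The same bounds hold with $J$ in place of $s$ and $\varepsilon=1$.*

*Proof.* Fix one vertex and sum the others along a spanning tree. Each edge, in or outside this tree, costs $O(\varepsilon)$. This bounds $|A|$.

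For (i), let $|s|$ be the matrix of absolute values. A cycle of length $j\ge2$ contributes at most $\operatorname{tr}|s|^j\lesssim\varepsilon^{j-2}D$, and every other edge costs $O(\varepsilon)$.

For (ii), each matrix element is at most $\|a_i\phi\|\|a_j\phi'\|$ for two vertices $i,j$, possibly equal. Apply Cauchy–Schwarz with weights $\prod|s|$, and then (R3).

For (iii), fix all sites except a leaf carrying $a^\dagger$, attached to the site $j$. Summing over this leaf gives an operator $Q^\dagger$ that is linear in the $a_l^\dagger$, with coefficients $O(|s_{jl}|)$. It satisfies
$$QQ^\dagger=Q^\dagger Q+[Q,Q^\dagger]\lesssim\varepsilon\sum_l|s_{jl}|n_l+\kappa.$$
If $i$ is another vertex carrying $a^\dagger$, the matrix element is at most a constant times $\|a_i\phi\|\|Q^\dagger\phi'\|$. Cauchy–Schwarz over the remaining $\ell-1$ edges completes the proof. ∎

A regular tree has two nontrivial leaves, so it falls under (ii), (iii) or the adjoint of (iii). If it is also odd, each term of its commutator with $X_k$ is even and keeps at least one nontrivial leaf, so the same cases apply. For every regular odd diagram, therefore,

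$$A\prec m+D,\qquad i[X_k,A]\prec m+D. \tag{S6}$$

Both bounds gain a factor $\varepsilon$ if $\ell\ge3$, or if $A$ is a tree with $\ell=2$.

### C. Normal form

The next construction is a finite-order version of the prethermal normal form of Ref. [11].

**Lemma 3.** *Let $A$ be a fixed linear combination of regular odd diagrams. Let the real number $\omega$ have distance at least $\gamma$ from $\{\pm2,\pm6,\dots\}$, where $\varepsilon/\gamma\le N^{-c}$. Put $U=(L_0-i\omega)^{-1}$. For a sufficiently large fixed $j_0$, the operator $G=\sum_{j=0}^{j_0}(-UL_s)^jUA$ satisfies*

$$LG-i\omega G=A+\bar LG+O(1) \tag{S7}$$

*in operator norm. Its $j$th term consists of regular odd diagrams with $j$ more edges than those of $A$, and with coefficients $O(\gamma^{-j-1})$.*

*Proof.* The map $L_0$ multiplies an odd diagram by $2i$ times an odd integer, so $U$ multiplies it by $O(1/\gamma)$. The map $L_s$ adds one edge and preserves parity. It changes operators only at the ends of the new edge. An old vertex at such an end now has degree at least two, and a new vertex carries $\sigma^x=a+a^\dagger$. Regularity is thus preserved. Finally, the series for $(L_0-i\omega+L_s)G$ telescopes to $A$ plus a remainder of norm $O(N(\varepsilon/\gamma)^{j_0})$. ∎

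## S.III. EFFECTIVE EQUATIONS OF MOTION

Assume (A) or (B). The definitions in Eq. (3) give

$$D,\ \Theta,\ Y_*\le n_*,\qquad X_*^2\le Nn_*,\qquad X_*n_*/N=Y_*/t_*\ge N^{1/4}.$$

There is a constant $c_0>0$ such that

$$n_*\le N^{-2c_0}X_*,\qquad\text{and in case (A) also}\quad D+\Theta\le N^{-2c_0}n_*. \tag{S8}$$

In case (A), this follows from $n_*/X_*=(\Theta/N)^{1/4}$ and the hypotheses. In case (B), $n_*\asymp D$ and $n_*/X_*\asymp\sqrt{N\kappa^3}$; this is where $p<5/6$ enters. In both cases $t_*\ge N^{2c_0}$. We set $X_\circ=N^{-c_0}X_*$ and choose $\delta$ sufficiently small in terms of $c_0$ and $p$.

The exact Heisenberg equations are

$$LX_k=2Y_k,\qquad LY_k=-2(1-\lambda_k)X_k-4F_k,\qquad F_k=\sum_{i\ne j}f_k(i)J_{ij}n_i\sigma_j^x. \tag{S9}$$

Write $F_k=F_k^s+\bar F_k$, where $F_k^s$ has $s$ in place of $J$. The diagonal of $\bar J$ is $O(R/N)$, so

$$\bar F_k=\frac1N\sum_{k'}\theta_{k'}\lambda_{k'}\Big(\sum_if_k(i)f_{k'}(i)n_i\Big)X_{k'}+O(R). \tag{S10}$$

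Let $G$ be given by Lemma 3 with $A=F_0^s$ and $\omega=0$. Let $G'$ be given by the same lemma with $A=8G$ and $\omega=0$. Both are Hermitian. Define

$$B=\sum_{ij}s_{ij}\sigma_i^x\sigma_j^y,\qquad \Pi=\sum_{ij}s_{ij}(a_ia_j+a_i^\dagger a_j^\dagger),$$

and the Hermitian variables

$$x=\frac{X+G'}{X_*},\qquad y=\frac{Y+4G+\{X,B\}/(8N)}{Y_*},\qquad M=\frac{3D/2+2W}{n_*}. \tag{S11}$$

The operator $M$ is conserved, and $M\ge w/2$ by Lemma 1.

**Lemma 4.** *Suppose that $\mathcal N\prec n_*$, $\hat W\prec n_*$, $X\prec X_*$, $y\prec1$, and $X_k\prec X_\circ$ for all retained $k\ne0$. Then*

$$x-X/X_*\ll1,\qquad t_*Lx-2y\ll1,\qquad t_*Ly+ux^3+\tfrac12\{x,M\}\ll1. \tag{S12}$$

*The commutators among $x,y,M$ are also $\ll1$.*

*Proof.* By Lemma 2, $G,G',B\prec n_*$. Hence $G'\ll X_*$, which is the first claim, and also $Y\prec n_*\ll X_*$. Equations (S7) and (S9) give
$$X_*Lx=2Y_*y-\{X,B\}/(4N)+\bar LG'+O(1).$$
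By Eqs. (S5) and (S6), the last three terms are $\prec X_*n_*/N\ll Y_*$. This is the second claim.

For the third claim, we need $F_0$ up to errors $\ll X_*n_*/N$. The terms with $k\ne0$ in Eqs. (S5) and (S10) contribute at most $RX_\circ n_*/N$ and may be dropped. To this accuracy,

$$F_0=LG+\frac1{2N}\big\{X,\ \mathcal N+i[X,G]\big\}. \tag{S13}$$

We now write $\simeq$ for equality up to $\ll n_*$, and evaluate the second factor in three steps.

*The commutator $i[X,G]$.* The one-edge part of $G$ is $G_1=-\frac12\sum s_{ij}n_i\sigma_j^y$. Since $i[\sigma^x_i\sigma^x_j,n_i\sigma^y_j]=-\sigma^x_i\sigma^z_j$, the double-edge part of $-L_0^{-1}L_sG_1$ is $G_2=-\frac14\sum s_{ij}^2\sigma_i^y\sigma_j^z$. Their commutators are

$$i[X,G_1]=\sum s_{ij}\big(n_i\sigma_j^z+\tfrac12\sigma_i^y\sigma_j^y\big)\simeq-\tfrac12\Pi,$$
$$i[X,G_2]=\tfrac12\sum s_{ij}^2\big(\sigma^z_i\sigma^z_j-\sigma_i^y\sigma_j^y\big)\simeq\tfrac12D .$$

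The first line uses Lemma 2(ii). The second uses Eq. (S4) and Eq. (S2), whose error is $\kappa\sqrt{Nn_*}=D\sqrt\mu$. All other diagrams in $G$ gain a factor $\varepsilon$ in Eq. (S6). Thus $i[X,G]\simeq(D-\Pi)/2$.

*The energy.* Split $J$ in the definition of $W$. The hopping terms with coefficients $s_{ij}$ are $\prec\varepsilon n_*$. The retained modes $k\ne0$ contribute at most $RX_\circ^2/N\ll n_*$. Hence

$$\mathcal N\simeq\tfrac12W+\frac{X^2}{4N}+\tfrac14\Pi .$$

*The pair amplitude.* Direct calculation gives $L_0B=-4\Pi$ and
$$L_sB=2\sum_j\Big(\sum_is_{ij}\sigma_i^x\Big)^2\sigma_j^z\simeq2D.$$
Here the diagonal terms of the square give $2D$, and the others are regular trees with two edges. Equation (S2) gives $i[X_k,B]\prec\varepsilon\sqrt{Nn_*}$, so $\bar LB\prec\varepsilon n_*$. Hence $\Pi\simeq D/2-LB/4$.

Combining the three results,

$$\mathcal N+i[X,G]\simeq\frac{X^2}{4N}+\frac W2+\frac{3D}8+\frac{LB}{16}.$$

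Next, $\{X,LB\}=L\{X,B\}-2\{Y,B\}$, and $\{Y,B\}\ll X_*n_*$. Inserting Eq. (S13) into $LY=-4F_0$, we obtain

$$Y_*Ly+\frac{X^3}{N^2}+\frac1{2N}\Big\{X,\ \frac{3D}2+2W\Big\}\ll\frac{Y_*}{t_*}.$$

Rescaling gives the third claim.

Finally, the numerators of $x$ and $y$ have local norm $O(1)$, so $\|[x,y]\|\lesssim N/(X_*Y_*)\le1/t_*$. Also $i[M,\cdot\,]=2L/n_*$, so Eq. (S12) bounds the other two commutators. ∎

## S.IV. CONFINEMENT AND THE CLASSICAL LIMIT

We now verify the hypotheses of Lemma 4 along the evolution, and then take $N\to\infty$.

### A. An almost conserved energy

In case (B), we must also follow the retained modes $k\ne0$. Their frequencies $\omega_k=2\sqrt{1-\lambda_k}$ lie in $[2\sqrt g,2\sqrt2]$. They have distance $\gamma\gtrsim R^{-2}$ from 2, because $|\lambda_k|\ge R^{-2}$.

For these modes we use a finer splitting, with $R'=\lceil R^{6/(1-p)}\rceil$ in place of $R$, so that $\varepsilon'\le R^{-3}$. Let $G_k$ be given by Lemma 3 for this splitting, with $A=F_k^s$ and $\omega=\omega_k$. Define $A_k=Y_k+\frac i2\omega_kX_k+4G_k$. Equations (S7) and (S9) give

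$$LA_k-i\omega_kA_k=-4\bar F_k+4\bar LG_k+O(1), \tag{S14}$$

where the bars refer to the finer splitting. Now set

$$\mathcal E=y^2+\frac u4x^4+\frac12xMx+\frac{\hat W}{D+\Theta}+\frac1{X_\circ^2}\sum_{k\ne0\ \text{retained}}A_k^\dagger A_k . \tag{S15}$$

The last sum is included only in case (B). Every term is nonnegative.

The first three terms have local norms of order $N/Y_*^2$, $uN^3/X_*^4$ and $N^2/(X_*^2n_*)$, each of which equals $1/\Theta$. The fourth has local norm $O(1)$, and the last has $O(RN/X_\circ^2)=O(1)$. Hence $|\mathcal E|\lesssim1$.

**Lemma 5.** *If $\mathcal E\prec1$ on $\mathcal S$, then the hypotheses of Lemma 4 hold on $\mathcal S$, and $t_*L\mathcal E\ll1$.*

*Proof.* By (R3), $y\prec1$ and $\hat W\prec D+\Theta\lesssim n_*$. Also $x\prec1$, because $M\ge w/2$ and $\max\{u,w\}=1$.

Suppose $\mathcal N\prec m$. Equation (S2) gives $G'\prec\varepsilon\sqrt{Nm}$. Since $X=X_*x-G'$, Lemma 1 then gives $\mathcal N\prec n_*+\varepsilon^2m$. Starting from $m=N$, finitely many iterations yield $\mathcal N\prec n_*$. Equation (S6) now gives $G'\prec n_*$, so $X\prec X_*$.

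In case (A), Lemma 1 gives $X_k\prec\sqrt{N(D+\Theta)}\le X_\circ$. In case (B), we have $A_k\prec X_\circ$. Lemmas 2 and 3 give $G_k\prec R^4n_*$ and $i[X_{k'},G_k]\prec R^4n_*$. Taking the anti-Hermitian part of $A_k$ then gives $X_k\prec X_\circ$. Lemma 4 therefore applies.

Insert Eq. (S12) into the derivative of the first three terms of $\mathcal E$. The leading terms cancel up to commutators, which are $\ll1$. The fourth term is conserved.

It remains to treat the last term in case (B). There $X_{k'}\prec\sqrt{ND}$ for all $k'$, by Lemma 1 and $X_*^2\le Nn_*$. The right side of Eq. (S14) is thus $\prec R'R^4n_*\sqrt\kappa$. The terms $\pm i\omega_kA_k^\dagger A_k$ cancel in $L(A_k^\dagger A_k)$, and $t_*\le\kappa^{-1/2}$. So the last term contributes at most
$$R'R^5n_*/X_\circ\le R'R^5N^{-c_0}$$
to $t_*L\mathcal E$. This is $\ll1$ for small $\delta$. ∎

### B. Confinement

We first take $\mathcal S=\{\psi\}$.

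In case (A), Lemma 2 gives $G,G',B,W\prec D+\Theta\ll n_*=Y_*$. Equation (S2) gives $X\prec\sqrt{N(D+\Theta)}\ll X_*$. The moment hypothesis and (R2) give $v\prec1$.

In case (B), $\mathcal N\prec1$. Equation (S2) gives $G,G',B\prec\varepsilon\sqrt N$ and $X,Y,A_k\prec\sqrt N$. Lemma 2 gives $W\prec\sqrt D$.

In both cases, therefore,

$$x\ll1,\qquad y-v\ll1,\qquad W\ll n_*,\qquad\mathcal E\prec1\qquad\text{at }t=0. \tag{S16}$$

The bound on $W$ persists at all times by (R2), because the distribution of $W$ is conserved. To propagate the bound on $\mathcal E$, we use nested smooth cutoffs, a standard device in propagation estimates (see, e.g., Ref. [12]).

**Lemma 6.** *For every fixed $\tau_0$, we have $\mathcal E\prec1$ on $\{\psi(t):0\le t\le\tau_0t_*\}$.*

*Proof.* By Eq. (S16), (R2) and a diagonal argument, there is a sequence $\Lambda=N^{o(1)}$ with $\Lambda\ge\log^3N$ such that $\psi$ has negligible weight in $\mathcal E>\Lambda$. On the unit vectors in the range of $\mathbb 1(\mathcal E\le3\Lambda)$, we have $\mathcal E\prec1$. Lemma 5 gives, for large $N$,

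$$\|[H,\mathcal E]\,\mathbb 1(\mathcal E\le3\Lambda)\|\le1/t_* . \tag{S17}$$

Let $j_1=\lceil\log N\rceil$ and $b=\Lambda/j_1$. Choose a smooth nondecreasing function $\chi$ that equals 0 below $-1/2$ and 1 above 0. For $0\le j\le j_1$, define
$$\chi_j=\chi\Big(\frac{\mathcal E-\Lambda}b-j\Big),\qquad P_j=\mathbb 1\big(|\mathcal E-\Lambda-jb|\le b\big).$$
Then $P_j\le\chi_{j-1}$ for $j\ge1$.

The spectral window of $P_j$ contains the transition region of $\chi_j$, with a margin $b/2\gtrsim\log^2N$ on each side. By Eq. (S1), the difference $[H,\chi_j]-P_j[H,\chi_j]P_j$ is negligible. The Fourier representation of $\chi'$ and Duhamel's formula for $[H,e^{is\mathcal E}]$ give
$$\|P_j[H,\chi_j]P_j\|\lesssim b^{-1}\|P_j[H,\mathcal E]P_j\|.$$
With Eq. (S17), we obtain

$$\frac{d}{d\tau}\langle\chi_j\rangle\le\frac Cb\langle\chi_{j-1}\rangle+\text{negligible},\qquad1\le j\le j_1 .$$

These $\langle\chi_j\rangle$ are negligible initially, and $\langle\chi_0\rangle\le1$. Iteration gives $\langle\chi_{j_1}\rangle\le(C\tau_0/b)^{j_1}+\text{negligible}$, which is itself negligible. Since $\chi_{j_1}=1$ for $\mathcal E\ge2\Lambda$, rule (R2) completes the proof. ∎

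### C. Proof of Theorem 1

By Lemmas 5 and 6, we have $\mathcal N\prec n_*$ and Eq. (S12) along the evolution. Also $M-3w/2\ll1$. For any polynomial $P(x,y)$, in any operator ordering, it follows that

$$\frac{d}{d\tau}\langle P\rangle=\langle\mathcal LP\rangle+o(1),\qquad\mathcal L=2y\,\partial_x-\Big(ux^3+\frac{3w}2x\Big)\partial_y . \tag{S18}$$

The operator $\mathcal L$ annihilates $E=y^2+ux^4/4+3wx^2/4$. With Eq. (S16), this gives $\langle E^q\rangle=\langle v^{2q}\rangle_\psi+o(1)$. Each term in the expansion of $E^q$ is a square, up to reorderings that cost $o(1)$. Hence
$$\limsup_N\,\langle x^{2q}+y^{2q}\rangle\le(Cq)^q.$$

All polynomial expectations are thus bounded and equicontinuous in $\tau$. Every sequence of sizes has a subsequence along which they converge uniformly, together with $u$ and $w$. For each $\tau$, the limit is a positive linear functional on commutative polynomials in $x$ and $y$.

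Nussbaum's theorem [13] states that such a functional is integration against a unique probability measure if the even moments $m_{2q}$ of each variable satisfy $\sum_qm_{2q}^{-1/2q}=\infty$. Our bound implies this condition. Call the measure $\rho_\tau$. By Eq. (S16), $\rho_0$ is concentrated on $x=0$, and its $y$ marginal is the limiting distribution of $v$.

The integrated form of Eq. (S18) holds exactly for $\rho_\tau$. The moment bound allows us to sum power series, which extends it to the test functions $e^{i(k_1x+k_2y)}$. Fourier superposition extends it further to smooth functions $\varphi$ of compact support.

The flow $\Phi_\tau$ of $\mathcal L$ preserves this class of functions, because $E$ is conserved and has compact sublevel sets. Therefore $\int\varphi\circ\Phi_{\tau-\tau'}\,d\rho_{\tau'}$ is independent of $\tau'$, and $\rho_\tau$ is the image of $\rho_0$ under $\Phi_\tau$.

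The flow is $x'=2y$, $y'=-ux^3-3wx/2$, which is Eq. (4). Since $x-X/X_*\ll1$ and the moments of $v$ are bounded, Eq. (5) holds along the subsequence. The original sequence was arbitrary, so Theorem 1 follows. ∎

## S.V. THE CRITICAL GROUND STATE

By a rotation about $z$, it suffices to prove Theorem 2 for the ground state $\Omega$ of $H$, with $\Theta=\langle X^2\rangle/N$. Let $E_0$ be its energy, $H'=H-E_0$, and $Z=N-2\mathcal N$.

### A. Positivity and moments

The Perron–Frobenius theorem in the $\sigma^x$ basis shows that $\Omega$ is unique. In the $\sigma^z$ basis, the off-diagonal entries of $H$ are nonpositive, so $\Omega$ can be chosen nonnegative. Every product of the operators $\sigma_i^x,a_i,a_i^\dagger,n_i$ then has nonnegative expectation. In particular, $\Theta\ge1$.

Newman's inequality [14] states that $\langle X^{2q}\rangle\le(2q-1)!!\,\langle X^2\rangle^q$ for any sum $X$ of spins in a classical pair ferromagnet at zero field. The joint distribution of the $\sigma_i^x$ in $\Omega$ is a limit of marginals of such models, by the Trotter–Suzuki mapping [15]. The inequality therefore holds in $\Omega$, and (R2) gives $X\prec\sqrt{N\Theta}$.

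Comparison with $|\!\uparrow\rangle$ gives $E_0+N\le0$. Lemma 1 now yields both $\mathcal N\prec D+\Theta$ and $\langle\mathcal N\rangle\lesssim D+\Theta$. It remains to determine $\Theta$.

### B. Sum rules

From $LX=2Y$ we have $2Y\Omega=iH'X\Omega$. The double commutators of $H$ with $X$ and $Y$ give

$$\langle XH'X\rangle=2\langle Z\rangle\le2N,$$
$$\langle YH'Y\rangle=2\sum_{ij}J_{ij}\langle\sigma_i^x\sigma_j^x+2n_i\sigma_j^z\rangle\lesssim D+\Theta .$$

By Cauchy–Schwarz, $\langle XH'^2X\rangle^2\le\langle XH'X\rangle\langle XH'^3X\rangle$. Therefore

$$\langle Y^2\rangle\lesssim\sqrt{N(D+\Theta)}. \tag{S19}$$

Stationarity of $\{X,Y\}$ gives $\langle Y^2\rangle=2\langle XF_0\rangle$. Every term on the right is nonnegative, so we may replace $J_{ij}$ by its lower bound $g/N$. Using $\sum_{i\ne j}n_i\sigma_j^x=\mathcal NX-\sum_ia_i^\dagger$ and positivity again, we find

$$\langle Y^2\rangle\ge\frac{2g}N\big(\langle X\mathcal NX\rangle-\langle X^2\rangle\big). \tag{S20}$$

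### C. Proof of Eq. (6)

*Upper bound.* Lemma 1 gives $\langle X\mathcal NX\rangle\ge\langle X^4\rangle/(4N)-\langle X^2\rangle/2$. With Eqs. (S19) and (S20), this yields

$$\Theta^4\lesssim N(D+\Theta).$$

For $p\le2/3$, we have $D\lesssim N^{1/3}$, and hence $\Theta\lesssim N^{1/3}$. For $p>2/3$, the same inequality gives $\Theta\lesssim D$, which we now improve.

Take a trial state that is a product of $\cos\vartheta\,|\!\uparrow\uparrow\rangle+\sin\vartheta\,|\!\downarrow\downarrow\rangle$ over neighboring pairs, leaving one spin up if $N$ is odd. Different pairs have zero interaction energy, and each pair has optimal energy $-\sqrt{4+J_{12}^2}$. Since $J_{12}^2\asymp\kappa$ for $p>1/2$, we obtain $E_0+N\le-cD$.

In the state $\phi=X\Omega/\|X\Omega\|$, the first sum rule gives $\langle W\rangle_\phi\le-cD+2$. On the other hand, the form bounds in Lemma 2, applied to $J$, give
$$\langle W\rangle_\phi\ge-C\sqrt{\langle\mathcal N\rangle_\phi\,(\langle\mathcal N\rangle_\phi+D)}.$$
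Hence $\langle\mathcal N\rangle_\phi\gtrsim D$. Equations (S19) and (S20) now give $D\Theta\lesssim\sqrt{ND}$. That is, $\Theta\lesssim\kappa^{-1/2}\asymp N^{1-p}$.

*Lower bound.* The upper bound implies $\langle\mathcal N\rangle=o(N)$. The uncertainty relation then gives $\langle X^2\rangle\langle Y^2\rangle\ge\langle Z\rangle^2\gtrsim N^2$. With Eq. (S19), this becomes $\Theta^2(D+\Theta)\gtrsim N$. Therefore $\Theta\gtrsim\min\{N^{1/3},\kappa^{-1/2}\}$, which matches the upper bound and proves Theorem 2. ∎
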